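\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{Symmetric Curvature Tensors in Three Dimensions: A Converse to the Killing Vector Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"urses conjectured that if a three dimensional spacetime has a Killing vector $\xi$ with constant scalars, then every symmetric second rank tensor built from the curvature is a combination of the metric and $\xi_\mu\xi_\nu$. We find all three dimensional metrics with this property, for an arbitrary vector field $\xi$ and without any symmetry assumption. They form five families. It is enough to test the property on the field equations of the Lagrangians that are at most cubic in the Ricci tensor, and the quadratic ones are not enough. More generally, we show that the number of linearly independent symmetric second rank tensors built from the curvature is 1, 2, 3, 4 or 6, and we list all metrics for which it is less than 6, locally on a dense open set. Outside the degenerate Kundt class such a metric must have a Killing vector. One of the five families gives type D solutions of New Massive Gravity with no Killing vector.
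\end{abstract}

\section{Introduction}

Gravity in three dimensions acquires local degrees of freedom when higher derivative terms are added to the action. The best known examples are Topologically Massive Gravity (TMG) \cite{djt} and New Massive Gravity (NMG) \cite{bht}. Their exact solutions usually come from an ansatz for which several of the six field equations hold identically, such as two commuting Killing vectors \cite{clem} or a Kundt metric \cite{cps2}. G\"urses \cite{gur} used one Killing vector $\xi$ of constant norm and twist, together with constant scalar curvature. He conjectured that every symmetric second rank tensor built from the Ricci tensor and its derivatives is then a combination of $g_{\mu\nu}$ and $\xi_\mu\xi_\nu$, so that only two equations remain in any theory.

Several later results give sufficient conditions of this kind. For warped $AdS_3$ the statement follows from the isometry group \cite{det}. Robertson-Walker metrics have the same property \cite{gh}. Wave metrics were treated in \cite{ghst,gst2}, and recently on product backgrounds in \cite{gst3}. For null $\xi$, with a constant coefficient of $g_{\mu\nu}$, Kuchynka et al.\ \cite{kmpp} proved that a non-Einstein metric with the property is Kundt, and that Kundt metrics of Weyl type III or N and traceless Ricci type N have it. Type D solutions of TMG and NMG were studied in \cite{cps1,aa}, and those of constant scalar curvature were carried over in \cite{gst1} to Lagrangians without derivatives of the Ricci tensor. To our knowledge there is no converse for non-null $\xi$, and no classification of the metrics that leave three, four or five equations.

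In this work we solve both problems. Let $N$ be the number of linearly independent symmetric second rank tensors built from the curvature at a point. We give three lists of metrics, with $N\le2$, $N\le3$ and $N\le4$ (Theorem 1). The first contains the metrics of the conjecture. We then show that the first list is complete, and that six Lagrangians decide whether a metric belongs to it (Theorem 2). Finally we show that the other two lists are complete and that $N=5$ never occurs (Theorem 3). Much of Theorem 1 rests on familiar isotropy and boost weight arguments. The main new results are Theorems 2 and 3.

In Section 2 we collect the identities we need, and in Section 3 we give the lists. Sections 4 and 5 contain the converse of the conjecture for non-null and null vectors respectively. In Section 6 we treat all metrics with $N<6$. In Sections 7 and 8 we apply the results to TMG and NMG.

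\section{Unit and Null Vector Fields in Three Dimensions}

The metric is smooth, with signature $(-,+,+)$. We identify vectors with one-forms and second rank tensors with operators. We write $XY$ for $X\otimes Y$ and $S=\Ric-\frac13Rg$.

A {\it concomitant} is a tensor obtained from the metric, its inverse and the Ricci tensor by covariant differentiation, products, permutations of indices, contractions and constant linear combinations. The volume form $\eta$ is not allowed until Section 7. Let $\V_p$ be the space of values at $p$ of the symmetric second rank concomitants, and let
\[
N(p)=\dim \V_p .
\]
A {\it common eigenvector} is an eigenvector of every element of $\V_p$. If there is one, then $N(p)\le4$.

A statement holds {\it generically} if it holds near every point of a dense open set. To prove such a statement we may shrink a given open set finitely many times. We therefore assume, without further comment, that each tensor we examine vanishes either identically or nowhere.

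\head{(2.A) Unit vectors.} Let $u\cdot u=\epsilon=\pm1$, $P=\epsilon uu$, $h=g-P$ and $a=\nabla_uu$. Tensors orthogonal to $u$ are called transverse. Define the transverse operator $B$ by $BX=\nabla_Xu$ for $X\perp u$, and write
\[
B=\tfrac12\theta h+\sigma+\omega ,
\]
with $\sigma$ symmetric and traceless and $\omega$ antisymmetric. Let $J$ be the antisymmetric transverse operator with $J^2=\pm h$, which is unique up to sign. Then $\omega$ is a multiple of $J$, so it is zero or invertible on $u^\perp$. Also $J\sigma=-\sigma J$ and $\sigma^2=\frac12(\tr\sigma^2)h$. Hence $\sigma$ is zero, invertible on $u^\perp$, or equal to $\pm kk$ with $k$ null. A subscript 0 on a transverse tensor denotes its traceless part.

If $a=0$, the Ricci identity reads $R(X,u)u=-(\nabla_uB+B^2)X$. In three dimensions it splits into
\begin{equation}\label{ray}
\Ric(u,u)=-u(\theta)-\tr B^2,\quad \nabla_u\omega=-\theta\omega,\quad
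\nabla_u\sigma+\theta\sigma=-\epsilon(hSh)_0 .
\end{equation}
If also $\omega=0$, then locally $u=\partial_z$, $g=\epsilon dz^2+h$ and $\partial_zh=2h(B\,\cdot,\cdot)$. The Codazzi and Gauss equations are
\begin{equation}\label{gc}
\Ric(u,X)=X\cdot\delta\sigma-\tfrac12X(\theta),\qquad
R=2K+2\epsilon\Ric(u,u)-2\epsilon\det B .
\end{equation}
Here $K$ is the Gaussian curvature of the surfaces $z=$ const, and $\delta$ is the transverse divergence for the projected connection $D$. Below, $h_K$ denotes a two dimensional metric of constant curvature $K$.

\head{Lemma 1.} {\it
(i) If $a=\theta=\sigma=0$ and $\tr\omega^2$, $R$ are constant, then locally $g=\epsilon(dz+A)^2+h_K$, where $dA$ is a constant multiple of the area form of $h_K$.

(ii) If $a=\sigma=\omega=0$, $u$ is an eigenvector of $\Ric$ and $R$ is constant along $u^\perp$, then locally $g=\epsilon dz^2+F(z)^2h_K$.

(iii) If $\tau$ is transverse, symmetric and traceless, with $\tau^2=\pm h$ and $\delta\tau=0$, then $D_X\tau=0$ for all $X\perp u$.}

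\medskip\noindent{\it Proof.} (i) Here $u$ is a unit Killing vector, so the metric has the Kaluza-Klein form, with $dA$ corresponding to $2\omega$. The curvature of the base is constant because $R=2K+\epsilon\tr\omega^2$.

(ii) By (\ref{gc}), $\theta=\theta(z)$, so $g$ is a warped product. By (\ref{ray}) and (\ref{gc}), $K$ is constant on each surface $z=$ const.

(iii) The traceless symmetric transverse tensors are spanned by $\tau$ and $J\tau$. Since $\tr(\tau D_X\tau)=0$, we have $D_X\tau=(\gamma\cdot X)J\tau$ for a transverse vector $\gamma$. Then $0=\delta\tau=J\tau\gamma$ gives $\gamma=0$. $\square$

\head{(2.B) Null vectors.} Let $k$ be null, let $m$ be a unit vector orthogonal to $k$, and put
\[
\kappa=m\cdot\nabla_kk,\qquad \Theta=m\cdot\nabla_mk .
\]
If $\kappa=\Theta=0$ the metric is a Kundt metric. It has the local form \cite{cps2}
\begin{equation}\label{kundt}
g=2\,dU dV+H\,dU^2+2W\,dU dz+dz^2,\qquad k\parallel\partial_V=\nabla U,
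\end{equation}
with $R_{VV}=0$, $R_{Vz}=\frac12W_{,VV}$ and $R=H_{,VV}+2W_{,Vz}-2WW_{,VV}-\frac32W_{,V}^2$. It is called {\it degenerate} if
\[
H=H_0V^2+H_1V+H_2,\qquad W=W_0V+W_1 ,
\]
where the $H_i$ and $W_i$ depend only on $U$ and $z$. Thus a Kundt metric is degenerate exactly when $\Ric(k,m)=0$ and $k(R)=0$. Since $\nabla U$ is geodesic and divergence-free, every function $s$ satisfies
\begin{equation}\label{divs}
\dv(s\,dU^2)=s_{,V}\,dU .
\end{equation}
The next lemma is a coordinate form of the boost weight counting used in \cite{ppcm,kmpp}.

\head{Lemma 2.} {\it Let $E$ be a symmetric second rank concomitant of a degenerate Kundt metric.

(i) $\partial_V$ is an eigenvector of $E$. The eigenvalues of $E$ are $E_{UV}$, $E_{UV}$, $E_{zz}$. They are universal polynomials in $H_0$, $W_0$ and their $z$-derivatives.

(ii) Adding $\Phi(U,z)dU^2$ to the metric adds $\sum_n c_n\,\partial_z^n\Phi\;dU^2$ to $E_{\mu\nu}$, where the $c_n$ are polynomials of the same kind.}

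\medskip\noindent{\it Proof.} Since $\det g=-1$, the components of any concomitant are universal polynomials in $V$, the $H_i$, the $W_i$ and their derivatives. Give weight $i$ to $H_i$ and $W_i$, weight 1 to $V$ and $\partial_U$, weight 0 to $\partial_z$ and weight $-1$ to $\partial_V$. Each component $g_{\mu\nu}$ is homogeneous, and its weight is the number of indices $U$ minus the number of indices $V$. The same rule holds for $g^{\mu\nu}$ if upper indices are counted with the opposite sign. It therefore holds for the Christoffel symbols and for all concomitants.

No variable has negative weight, so $E_{VV}=E_{Vz}=0$. The components $E_{UV}$ and $E_{zz}$ contain only variables of weight 0. The function $H_2$ can occur only in $E_{UU}$, linearly and without $U$-derivatives. $\square$

\section{Metrics With Two, Three and Four Tensors}

In the following lists $\langle\,,\rangle$ is a constant scalar product on the plane of $x=(x^1,x^2)$, and $Q$ is a constant, self-adjoint, traceless and invertible matrix. Thus $Q^2=c\,{\bf 1}$ with $c\ne0$. The numbers $w$ and $K$ are constants unless an argument is shown. All functions are arbitrary, subject to $g$ being Lorentzian.

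\head{List A.}
\begin{itemize}
\item[A1.] $g=\epsilon(dz+A)^2+h_K$, where $dA$ is $2w$ times the area form of $h_K$.
\item[A2.] $g=\epsilon dz^2+F(z)^2h_K$.
\item[A3.] $g=\epsilon dz^2+\langle e^{2zQ}dx,dx\rangle$.
\item[A4.] $g=dz^2+2\,dUdV+\big(KV^2+2zf(U)\big)dU^2$.
\item[A5.] Kundt metrics (\ref{kundt}) with constant $R$ and $S=\rho\,dU^2$.
\end{itemize}
The {\it distinguished vector} is $u=\partial_z$ in A1--A4 and $\partial_V$ in A5.

\head{List B.}
\begin{itemize}
\item[B1.] $g=\epsilon dz^2+e^{\alpha(z)}\langle e^{\beta(z)Q}dx,dx\rangle$.
\item[B2.] Left invariant metrics on unimodular Lie groups.
\item[B3.] Degenerate Kundt metrics with $S$ nilpotent and $R=R(U)$.
\item[B4.] $g=\bar g+\Phi(U,z)\,dU^2$, where $\bar g$ is one of
\begin{align}
&(dz+2wVdU)^2+2\,dUdV+KV^2dU^2,\label{b1}\\
&dz^2+F(z)^2(2\,dUdV+KV^2dU^2),\label{b2}\\
&\varphi(U)^2dz^2+2\,dUdV+K(U)V^2dU^2.\label{b3}
\end{align}
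\end{itemize}

\head{List C.}
\begin{itemize}
\item[C1.] $g=\epsilon\varphi(x)^2dz^2+h_{ij}(x)dx^idx^j$.
\item[C2.] $g=\epsilon dz^2+h_{ij}(z)dx^idx^j$.
\item[C3.] Degenerate Kundt metrics.
\end{itemize}

We now bound $N$ for each family. Throughout, $E$ is a symmetric second rank concomitant.

\head{A1, A2.} The rotations or boosts of $h_K$ about a point lift to local isometries of $g$ that fix a given point above it. The only symmetric tensors invariant under them are the combinations of $g$ and $uu$. Compare \cite{det}.

\head{B1, A3.} Regard $Q$ as a transverse tensor. For B1 we have $a=0$, $B=\frac12(\alpha'h+\beta'Q)$, $\nabla_uQ=0$, and for $X,Y\perp u$
\[
(\nabla_XQ)Y=-\epsilon\,(BX\cdot QY)\,u,\qquad (\nabla_XQ)u=-QBX .
\]
Also $Qu=0$, $\tr Q=0$ and $Q^2=ch$. By (\ref{ray}) and (\ref{gc}), $\Ric$ is a combination of $g$, $uu$ and $Q$. Hence every concomitant is a sum of tensor products of $g$, $u$ and $Q$ with coefficients depending on $z$, and $E\in{\rm span}(g,uu,Q)$.

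For A3 we have $B=Q$ and $\Ric=-2c\,uu$, and all coefficients are constant. Each of the rules above then preserves the total number of factors $u$ and $Q$ modulo 2. This number is even for $g$ and $\Ric$, so $Q$ cannot occur in $E$.

\head{A4.} Consider $g=dz^2+2dUdV+(KV^2+\Phi(U,z))dU^2$. For $\Phi=0$ this is the product of a line and $h_K$, so $E=e_0g+e_1dz^2$ with constants $e_0,e_1$. By Lemma 2, for general $\Phi$,
\begin{equation}\label{wave}
E=e_0\,g+e_1\,uu+\sum_nb_n\,\partial_z^n\Phi\;dU^2
\end{equation}
with constants $b_n$. If $\Phi=\Phi(U)$ the metric is again a product with curvature $K$, so $b_0=0$. Covariance under $z\to-z$ gives $b_1=0$. The sum therefore vanishes for $\Phi=2zf(U)$.

\head{A5.} The metric is degenerate Kundt, and $\rho_{,V}=0$ by (\ref{divs}) and the Bianchi identity. The tensor $E$ is a constant multiple of $g$ plus terms that contain $S$ or its derivatives. In the proof of Lemma 2, treat $\rho$ as one more variable of weight 2. Those terms can then contribute only to $E_{UU}$. This is the three dimensional case of the argument in \cite{kmpp}.

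\head{B2.} The bracket is $[X,Y]=L(X\times Y)$ with $L$ self-adjoint. (The proof in \cite{mil} holds in either signature.) By the Koszul formula $E$ is a sum of contractions of $g$, $L$ and $\eta$. Counting indices shows that the factors $\eta$ come in pairs, so they can be replaced by metrics. Hence $E$ is a polynomial in $L$, and $N\le3$.

\head{B3.} Fix $U_0$, and let $g^\circ$ be the metric (\ref{kundt}) with $H=H_0(U_0,z)V^2$ and $W=W_0(U_0,z)V$. By Lemma 2, on $U=U_0$ each $E$ has the same eigenvalues for $g$ and for $g^\circ$. Choose $F$ with $W_0(U_0,z)=-2F'/F$ and rescale $V$ by $F^2$. Then $g^\circ$ takes the form (\ref{b2}) with $K=K(z)$, and its Ricci eigenvalues are
\[
-2F''/F,\qquad (K-FF''-F'^2)/F^2 .
\]
By assumption both equal one constant. So $F''/F$ is constant, and then so is $K=F'^2-FF''$. Thus $g^\circ$ is a metric A2 with $S=0$, and it has constant curvature. It follows that $E_{UV}=E_{zz}$, so $E\in{\rm span}(g,dUdz,dU^2)$.

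\head{B4.} The metrics (\ref{b1})--(\ref{b3}) are degenerate Kundt. For (\ref{b2}) use the coordinate $F^2V$, and for (\ref{b3}) use $\varphi z$. So $\partial_V$ is a common eigenvector of $\bar g$. The unit vector $u$ along $\partial_z$ is one as well, since (\ref{b1}) is in A1, (\ref{b2}) is in A2, and (\ref{b3}) is invariant under reflections in $z$. Hence for $\bar g$ we have $E\in{\rm span}(\bar g,uu,dU^2)$. By Lemma 2 the same holds for $g$.

\head{C1--C3.} The isometries $z\to2z_0-z$ of C1 and $x\to2x_0-x$ of C2 show that $\partial_z$ is a common eigenvector. For C3 use Lemma 2.

\medskip
We have proved the following.

\head{Theorem 1.} {\it For a metric of List A, every symmetric second rank concomitant is a linear combination of $g$ and the square of the distinguished vector. For List B we have $N\le3$, and for List C we have $N\le4$.}

\head{Remark 1.} The metrics in the conjecture of \cite{gur} belong to A1 when the Killing vector is non-null, by Lemma 1, and to A5 when it is null, by Theorem 4 of that paper. So Theorem 1 contains the conjecture. In A3, and in A4 with $f\neq0$, the vector $u$ has shear and is not parallel to a Killing vector. The family A3 contains the Bianchi VI$_0$ and VII$_0$ metrics of \cite{aa,gst1}.

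\section{The Converse for Non-Null Vectors}

Let $\xi$ be a nowhere vanishing vector field of any causal character. We write $T\equiv0$ if $T$ is pointwise a combination of $g$ and $\xi\xi$. In this section and the next we assume only that $E\equiv0$ for the Euler-Lagrange tensors of the six Lagrangians
\begin{equation}\label{six}
R,\quad R^2,\quad \tr S^2,\quad R^3,\quad R\tr S^2,\quad \tr S^3 .
\end{equation}
If $S=0$ the curvature is constant, so let $S\ne0$.

For a Lagrangian ${\cal L}$ that is polynomial in the Ricci tensor, put $Z=\partial{\cal L}/\partial\Ric$. Then
\[
E_{\mu\nu}=R_{\rho(\mu}Z^\rho{}_{\nu)}-\tfrac12{\cal L}g_{\mu\nu}+\tfrac12\Box Z_{\mu\nu}
+\tfrac12g_{\mu\nu}\nabla_\rho\nabla_\lambda Z^{\rho\lambda}-\nabla_\rho\nabla_{(\mu}Z^\rho{}_{\nu)} .
\]
The Lagrangian $R$ gives $\Ric\equiv0$. So $Z$ and the Riemann tensor are built algebraically from $g$ and $\xi\xi$. Commuting the derivatives in the last term, we find
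\begin{equation}\label{el}
E_{\mu\nu}\equiv({\cal D}Z)_{\mu\nu}:=\tfrac12\Box Z_{\mu\nu}-\nabla_{(\mu}(\dv Z)_{\nu)} .
\end{equation}
For $R^2$, $\tr S^2$ and $R^3$ we have $Z=2Rg$, $2S$ and $3R^2g$. With $\dv S=\frac16\nabla R$ they give in turn
\begin{equation}\label{t1}
\nabla\nabla R\equiv0,\qquad \Box S\equiv0,\qquad \nabla R\,\nabla R\equiv0 .
\end{equation}
A combination of $g$ and $\xi\xi$ of rank at most one is a multiple of $\xi\xi$. Hence $\nabla R\parallel\xi$.

Now let $\xi$ be non-null, and let $u$ be the unit vector along it. Then $S=p(P-\frac13g)$ with $p\ne0$. We shall use the following observation twice.

\medskip
$(*)$ {\it If $\nabla I=\chi u\ne0$ and $\nabla\nabla I\equiv0$, then $a=\sigma=\omega=0$.}
\medskip

\noindent Indeed, for $X,Y\perp u$ we have $\nabla\nabla I(u,X)=\chi\,a\cdot X$ and $\nabla\nabla I(X,Y)=\chi\,Y\cdot BX$.

If $\nabla R\neq0$, then $(*)$ and Lemma 1(ii) give A2. From now on let $R$ be constant. Put $q=p^2$, $\dot q=u(q)$ and $Y=h\nabla q$. The Bianchi identity $\dv(pP)=\frac13\nabla p$ becomes
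\begin{equation}\label{bi}
\dot q=-3\theta q,\qquad Y=6\epsilon q\,a .
\end{equation}
The traceless transverse part of $\Box S$ is $2\epsilon p\,(\epsilon aa+BB^T)_0$. So (\ref{t1}) implies
\begin{equation}\label{t2}
\epsilon(aa)_0+\theta\sigma+2\omega\sigma=0 .
\end{equation}

For $R\tr S^2$ and $\tr S^3$ we have $Z=(\tr S^2)g+2RS$ and $Z=3S^2-(\tr S^2)g$. Since $S^2=q(\frac13P+\frac19g)$, they give $\nabla\nabla q\equiv0$ and ${\cal D}(qP)\equiv0$. From $\Box(pP)\equiv0$ we get $\Box(qP)\equiv\nabla_{\nabla q}P$. The Bianchi identity gives $\dv(qP)=\frac16\nabla q+\frac12\epsilon\dot qu$. The last two conditions are therefore
\begin{equation}\label{t3}
\nabla_\mu\nabla_\nu q\equiv0,\qquad
\nabla^\rho q\,\nabla_\rho P_{\mu\nu}-\epsilon\nabla_{(\mu}(\dot q\,u_{\nu)})\equiv0 .
\end{equation}
The traceless transverse part of the second is $\dot q\sigma=0$.

\head{1. The acceleration vanishes.} Suppose $a\ne0$. Then $(aa)_0\ne0$, so $\sigma\ne0$ by (\ref{t2}). Hence $\dot q=0$, and (\ref{bi}) gives $\theta=0$ and $Y\ne0$. The mixed components of the two equations (\ref{t3}) now read $B^TY=0$ and $BY=0$. So $\omega Y=0$, which forces $\omega=0$. But then (\ref{t2}) gives $(aa)_0=0$, a contradiction.

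Thus $a=0$ and $\nabla q\parallel u$. If $\nabla q\ne0$, then $(*)$ and Lemma 1(ii) again give A2.

\head{2. Constant Ricci eigenvalues.} Let $q$ be constant. Then $\theta=0$ by (\ref{bi}), $\omega\sigma=0$ by (\ref{t2}), and $\tr B^2$ is constant by (\ref{ray}). If $\sigma=0$, Lemma 1(i) gives A1.

Otherwise $\omega=0$, $B=\sigma$ and $B^2=ch$ with $c$ constant. By (\ref{ray}), $\nabla_uB=0$. The Lie derivative of the operator $B$ along $u$ then vanishes too, so its components do not depend on $z$. Hence
\[
g=\epsilon dz^2+\hat h(e^{2zB}\cdot,\cdot),
\]
where $\hat h$ is the metric of the surface $z=0$. By (\ref{gc}), $\delta B=0$ and $\hat h$ has constant curvature $K$.

If $c\ne0$, then $B$ is parallel on this surface by Lemma 1(iii). It does not commute with $J$, so $K=0$. In flat coordinates we obtain A3.

If $c=0$, then $B=\pm kk$ with $k$ null, and $\epsilon=1$. Write $\hat h=2dUdV+KV^2dU^2$ with $\partial_V\parallel k$. Then $B=f\,dU^2$, and $\delta B=0$ gives $f=f(U)$. This is A4.

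\section{The Converse for Null Vectors}

Let $\xi$ be null, so that $S=\pm kk$ with $k\parallel\xi$. The first two steps follow \cite{kmpp}. Since $\nabla R\parallel k$, the Bianchi identity $\frac16\nabla R=\pm(\nabla_kk+k\dv k)$ gives $\kappa=0$. The tensor $\Box S$ is traceless, so by (\ref{t1}) it is a multiple of $kk$. Hence
\[
0=(\Box S)(m,m)=\pm2\,(m\cdot\nabla_\rho k)(m\cdot\nabla^\rho k)=\pm2\Theta^2 ,
\]
and the metric is Kundt.

It remains to show that $R$ is constant. Suppose $\ell=\nabla R\ne0$. A null gradient satisfies $\nabla_\ell\ell=0$, so by (\ref{t1}) $\nabla\ell$ is a multiple of $\ell\ell$. The direction of $\ell$ is then parallel, and $R(X,Y)\ell\parallel\ell$ for all $X,Y$. On the other hand $S=\pm kk$ does not contribute to $R(X,Y)\ell$, so
\[
R(X,Y)\ell=\tfrac16R\,\big[(Y\cdot\ell)X-(X\cdot\ell)Y\big].
\]
Taking $X=m$ and $Y\cdot\ell=1$ gives $R=0$ on an open set, a contradiction. So $R$ is constant and the metric is in A5.

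The condition $E\equiv0$ extends from a dense set by continuity. Together with Theorem 1 and Section 4 this gives the following.

\head{Theorem 2.} {\it Let $\xi$ be a nowhere vanishing vector field on a three dimensional spacetime. The following are equivalent.

(a) Every symmetric second rank concomitant is pointwise a linear combination of $g_{\mu\nu}$ and $\xi_\mu\xi_\nu$.

(b) The Euler-Lagrange tensors of the six Lagrangians (\ref{six}) are such combinations.

(c) Generically, $g$ either has constant curvature or is a metric of List A with $\xi$ along the distinguished vector.}

\head{Remark 2.} The cubic order in (b) cannot be lowered. Take
\[
g=dz^2+h,\qquad h=-r^3dt^2+r^{-3}dr^2,\qquad \xi=\partial_z,\qquad r>0 .
\]
Then $\Ric=-3r\,h$, $R=-6r$, $\nabla h=0$ and $\nabla\nabla r=\frac32r^2h$. By (\ref{el}), $E\equiv0$ for $R$, $R^2$ and $\tr S^2$. But $\nabla R$ is not parallel to $\xi$, so (a) fails.

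\section{Spacetimes With Fewer Than Six Tensors}

We first show that $N(p)<6$ forces a common eigenvector. The algebra of operators generated by $\V_p$ is closed under adjoints. Its self-adjoint elements lie in $\V_p$, because a product of concomitants plus its transpose is a symmetric concomitant. Suppose there is no invariant line. Then there is no invariant plane, since its orthogonal complement would be an invariant line. So the algebra acts irreducibly. Its commutant is a real division algebra whose dimension divides 3, hence is $\mathbb R$. By the density theorem the algebra consists of all operators, and $N(p)=6$. In particular $N(p)\ne5$.

Assume now that $N<6$ on an open set. After shrinking it, one of the following two cases holds throughout.

\head{(6.A) Every element of $\V_p$ has a triple eigenvalue.} Then every traceless element is nilpotent. If $S=0$ the metric has constant curvature and is in A2. Otherwise $S$ or $S^2$ is a nonzero self-adjoint operator $T$ with $T^2=0$. So $T=\pm kk$ with $k$ null, and $Sk=0$.

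The traceless concomitant $E=T^{\rho\lambda}\nabla_\rho\nabla_\lambda T$ has $E(k,k)=E(k,m)=0$ and $E(m,m)=2\kappa^2$. So $2\kappa^2$ is an eigenvalue of $E$, and $\kappa=0$. In the same way $\pm2\Theta^2$ is an eigenvalue of $\Box T$, and $\Theta=0$.

The tensor $\nabla R\,\nabla R$ has a triple eigenvalue, so $\nabla R\cdot\nabla R=0$. Then $T+\nabla R\,\nabla R$ is traceless, and the trace of its square, $\pm2(k\cdot\nabla R)^2$, must vanish. Hence $\nabla R\parallel k$, and the metric is in B3.

\head{(6.B) Some concomitant has a simple real eigenvalue.} Its eigenvector is non-null, and we normalize it to a unit vector $u$. We use the spectral projector as a curvature tensor, an idea taken from \cite{chp2}.

Call a tensor {\it even} if it is a finite sum of concomitants multiplied by smooth functions of scalar concomitants. Even tensors are closed under products, contractions and $\nabla$, and the symmetric ones of second rank take values in $\V_p$. The spectral projector $P=\epsilon uu$ is even.

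Call $T$ {\it odd} if $u\otimes T$ is even. A tensor may be both even and odd. Parities multiply under products and contractions. They are preserved by $\nabla$, because applying $P$ to the factor $u$ in $\nabla(u\otimes T)$ gives $u\otimes\nabla T$. Thus $u,\theta,\sigma,\omega$ are odd, while $h$ and $a$ are even.

Suppose first that $u$ is not a common eigenvector. Then $X=hEu\ne0$ for some $E$, and $X$ is odd. A common eigenvector $v$ is an eigenvector of $P$ and of $uX+Xu$, so it is orthogonal to $u$ and $X$.

If $X$ is non-null, then $v$ is non-null and its projector $h-XX/(X\cdot X)$ is even. In that case we replace $u$ by $v$.

If $X=k$ is null, then $v\parallel k$. For any even or odd vector $Z$, the tensor $ZZ$ has $k$ as an eigenvector, and so $Z\cdot k=0$. Take $m=u$ and $Z=Bk$, $a$, $\nabla R$. This gives
\[
\kappa=-k\cdot Bk=0,\qquad \Theta=-k\cdot a=0,\qquad k(R)=0 .
\]
Also $\Ric(k,m)=0$, so the metric is in C3. Here $N=4$, since $\V_p$ contains $g$, $uu$, $uk+ku$ and $kk$.

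We may therefore assume that $u$ is a common eigenvector with $uu$ even. If $X$ is odd and transverse, then $uX+Xu\in\V_p$ maps $u$ to $\epsilon X$. Hence
\begin{equation}\label{odd}
\text{every odd transverse vector vanishes.}
\end{equation}
In particular $\theta X=\omega X=\sigma X=0$ for every even transverse $X$. So if $\theta\ne0$, or $\omega\ne0$, or $\sigma$ is invertible, then all even transverse vectors vanish as well, and
\begin{equation}\label{hom}
a=0,\ \text{ and all even or odd scalars are constant along }u^\perp .
\end{equation}
If $\omega\ne0$, then $u^\perp$ is not integrable, so these scalars are constant. In that case $\nabla_u\omega=-\theta\omega$ gives $\theta=0$. We now go through the possible forms of $B$.

\head{1. $\sigma=0$ and $B\ne0$.} Here (\ref{hom}) holds. Lemma 1 gives A1 if $\omega\ne0$, and A2 if $\omega=0$.

\head{2. $B=0$.} Then $\nabla_\mu u_\nu=\epsilon u_\mu a_\nu$. From $d(du)=0$ we get $u\wedge da=0$. For $X\perp u$ we have $da(u,X)=X\cdot\nabla_ua$, which vanishes by (\ref{odd}). So $a=-\epsilon\nabla\ln\varphi$ for some function $\varphi$. Then $\varphi u$ is a hypersurface orthogonal Killing vector, and the metric is in C1.

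The curvature $K=\frac12R-\epsilon\Ric(u,u)$ of $h$ is an even scalar. Two special cases will be needed.

(2a) If $a=\nabla K=0$, the metric is a product in A1.

(2b) Suppose that $a$ and $\nabla K$ both lie along one null direction $k$ of $h$. Write $h=2dUdV+HdU^2$ with $\partial_V\parallel k$. Then $\varphi=\varphi(U)$ and $H=K(U)V^2+H_1(U)V+H_2(U)$. The change $U=y(\tilde U)$, $V=\tilde V/y'$ with $2y''=H_1(y)y'^2$ removes $H_1$. So the metric is in B4, with background (\ref{b3}).

\head{3. $\sigma$ is invertible.} Again (\ref{hom}) holds. Let $\tau=|\frac12\tr\sigma^2|^{-1/2}\sigma$. The vector $\delta\tau$ is odd and transverse, so it vanishes and Lemma 1(iii) applies. Choose an orthonormal transverse frame $e_1,e_2$ in which $\tau$ has constant components. Since $\tau$ does not commute with $J$, this frame is $D$-parallel along $u^\perp$. Writing $\nabla_ue_i=\psi Je_i$, we obtain
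\begin{equation}\label{br}
[e_1,e_2]=-2\epsilon\,(e_2\cdot\omega e_1)\,u,\qquad [u,e_i]=(\psi J-B)e_i,\qquad \nabla_u\tau=2\psi J\tau .
\end{equation}
The last equation shows that $\psi^2$ is even. By (\ref{hom}) the scalars $\theta$, $\tr\sigma^2$, $\tr\omega^2$ and $\psi^2$ are constant along $u^\perp$. So the same is true of all structure functions of the frame.

If $\omega\ne0$, the structure functions are constant and $\theta=0$. The frame spans a unimodular Lie algebra, and the metric is in B2.

If $\omega=0$, put $u=\partial_z$ and choose coordinates with $e_i=\partial/\partial x^i$ on $z=0$. By (\ref{br}) the components of the $e_i$ satisfy linear differential equations in $z$ whose coefficients and initial values do not depend on $x$. So the metric is in C2.

Suppose in addition that $\omega=0$ and $N\le3$. If the odd scalars $\theta$, $u(\tr\sigma^2)$ and $u(\psi^2)$ all vanish, we have B2 again. Otherwise one of them times $\tau$ is a nonzero even tensor, so $\V_p={\rm span}(g,uu,\tau)$. The even tensor $\nabla_u\tau=2\psi J\tau$ must then vanish. Since $\tau$ also commutes with $B$, its coordinate components form a constant matrix $Q$. Integrating $\partial_zh=2h(B\,\cdot,\cdot)$ gives B1.

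\head{4. $\sigma=\pm kk$ with $k$ null.} By (\ref{odd}), $\sigma a=\sigma\nabla R=0$, so $k\cdot a=k(R)=0$. Also $k\cdot Bk=0$ and $\Ric(k,u)=0$. Taking $m=u$ we see that the metric is degenerate Kundt. Both $u$ and $k$ are common eigenvectors, so $\V_p\subset{\rm span}(g,uu,dU^2)$.

We now remove the shear. In the coordinates (\ref{kundt}) write $\sigma=s\,dU^2$. By (\ref{divs}), $\dv\sigma=s_{,V}dU$. This vector and $h\nabla\theta$ are odd and transverse, so $s_{,V}=\theta_{,V}=0$. Since $u$ is $\pm\partial_z$ plus a multiple of $\partial_V$, the equation
\[
u(\Phi)=\theta\Phi+2s
\]
has a solution $\Phi(U,z)$. Put $\bar g=g-\Phi\,dU^2$. As $u(U)=0$, the vector $u$ has the same one-form for $g$ and $\bar g$. On $u^\perp$ the Lie derivative of $\bar g$ along $u$ is
\[
\theta h+2s\,dU^2-u(\Phi)\,dU^2=\theta\,(h-\Phi\,dU^2).
\]
So $u$ has no shear with respect to $\bar g$.

By Lemma 2 the symmetric second rank concomitants of $\bar g$ lie in ${\rm span}(\bar g,uu,dU^2)$ and have the same eigenvalues as those of $g$. Hence for $\bar g$ the tensor $uu$ is again even, and $u$ and $k$ are common eigenvectors. In particular every even transverse vector lies along $k$. So $\bar g$ falls under case 1 or case (2b). In case 1 write $h_K=2dUdV+KV^2dU^2$ in new coordinates adapted to $k$, and for A1 take $A=2wVdU$. In all cases $k\parallel\partial_V$, so $\Phi$ is still a function of $U$ and $z$. Therefore $g$ is in B4.

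\head{5. $B=0$ and $N\le3$.} If the even transverse vectors $a$, $\nabla K$ and $a+\nabla K$ all have zero norm, we are in case (2a) or (2b). Otherwise let $X$ be a non-null one among them. Then $\V_p={\rm span}(g,uu,XX)$, so $X$ is a common eigenvector, and we may use the unit vector along $X$ in place of $u$. The new $u$ is even, so every even tensor is now also odd. By (\ref{odd}) all even transverse vectors vanish. The new $u$ therefore falls under case 1, (2a), 3 or 4, and the metric is in List A or B.

\medskip
Finally let $N\le2$ and $S\ne0$. Then $\V_p={\rm span}(g,S)$ contains $S^2$, so the minimal polynomial of $S$ is quadratic. Its roots are real because the dimension is odd, and for one of them, $\lambda$, the tensor $S-\lambda g$ has rank one. So generically $S-\lambda g=\pm\xi\xi$ with $\xi$ smooth, and Theorem 2 applies.

The converse statements follow from Theorem 1, because a bound $N\le n$ extends from a dense set by continuity. We arrive at our main result.

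\head{Theorem 3.} {\it At every point of a three dimensional spacetime $N\in\{1,2,3,4,6\}$. Moreover:

(i) $N=1$ everywhere if and only if the curvature is locally constant.

(ii) $N\le2$ everywhere if and only if the metric is generically in List A.

(iii) $N\le3$ everywhere if and only if it is generically in List A or B.

(iv) $N\le4$ everywhere if and only if it is generically in List A, B or C.}

\head{Remark 3.} The families A4, A5, B3, B4 and C3 are degenerate Kundt, and all the others have Killing vectors. Hence if $N<6$ everywhere, then generically the metric is degenerate Kundt or admits a Killing vector. More precisely, outside the degenerate Kundt class it has a hypersurface orthogonal Killing vector (A2, C1), has two commuting Killing vectors (A1, A3, B1, C2), or is a left invariant metric on a unimodular group (B2).

\section{Topologically Massive Gravity}

The field equations of TMG contain the Cotton tensor
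\[
C_{\mu\nu}=\eta_\mu{}^{\rho\lambda}\nabla_\rho\big(R_{\lambda\nu}-\tfrac14Rg_{\lambda\nu}\big),
\]
so we now allow $\eta$ in the concomitants. The isometries used for A1 and A2 preserve orientation. Lemma 2 and the argument for A5 also remain valid, because $\eta_{UVz}=\pm1$ has weight 0.

The other two families behave differently. For A3 and A4 the Ricci tensor is a constant multiple of $g$ plus $pP$, with $p=-2\epsilon c$ and $p=-K$ respectively, and $\nabla u=B$ is symmetric. Hence $C=\pm pJB$. This tensor is transverse and traceless. It is nonzero except for A4 with $K=0$, which is flat, or with $f=0$, which is in A1. We obtain the following.

\head{Theorem 4.} {\it When $\eta$ is allowed, Theorem 2 remains true if the Cotton tensor is added to the tensors in (b), and List A is replaced in (c) by A1, A2 and A5.}

\head{Remark 4.} For the background (\ref{b1}), which is the spacelike case of \cite{gur}, the functions $H_0$ and $W_0$ are constant. So (\ref{wave}) holds with constant coefficients in every polynomial theory, with or without $\eta$. If the background is a solution, then the metric B4 is a solution exactly when $\sum_nb_n\partial_z^n\Phi=0$. In TMG such deformations of warped $AdS_3$ were found in \cite{cps2}.

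\section{New Massive Gravity}

Consider any parity preserving theory with field equations $E=0$, where $E$ is a symmetric second rank concomitant. By (\ref{wave}), the metric A4 gives the same two algebraic equations $e_0=e_1=0$ as the product metric with $f=0$.

For $K\ne0$ the metric A4 need not have any symmetry. A Killing vector preserves $\Ric=K(g-dz^2)$, and hence $\partial_z$ and $dz$. So it has the form $c_1\partial_z+Y$, where $c_1$ is constant and $Y$ is a vector field in $U$ and $V$ only. The part of the Killing equation that is linear in $z$ gives
\[
Y^U=y(U),\qquad yf'+2y'f=0 ,
\]
where $f\neq0$. The remaining part gives
\[
Y^V=-y'V+b(U),\qquad Kb=y'',\qquad b'=-c_1f .
\]
For $f=e^U$ we get $y=c_2e^{-U/2}$ and $y'''=-c_1Ke^U$. So $c_1=c_2=0$ and $b=0$. This proves the following.

\head{Theorem 5.} {\it If such a theory is solved by $AdS_2\times\mathbb R$ or $dS_2\times\mathbb R$ with Gaussian curvature $K$, then it is solved by
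\[
ds^2=dz^2+2\,dUdV+\big(KV^2+2zf(U)\big)dU^2
\]
for every function $f$. For $f=e^U$ this solution has no Killing vector on any open set.}

\medskip
In the conventions of \cite{gur} the NMG equations are $2m_0^2G_{\mu\nu}+K_{\mu\nu}+\lambda g_{\mu\nu}=0$. For A4 we have $G_{\mu\nu}=-KP_{\mu\nu}$ and $K_{\mu\nu}=\frac12K^2(h_{\mu\nu}-P_{\mu\nu})$. For $K\ne0$ the field equations therefore reduce to
\[
K=-2m_0^2,\qquad \lambda=-2m_0^4 .
\]

\head{Remark 5.} For $f\ne0$ these solutions are of type D, have constant scalar curvature and are not conformally flat. They do not appear in the list of such solutions in \cite{aa}. At this value of the couplings, the argument there deduces $C_{\mu\nu}=0$ from $C_{\mu\nu}C^{\mu\nu}=0$. That step is valid for timelike $u$, but here $u$ is spacelike and $C=\pm Kf\,dU^2$. We do not claim that the line element itself is new. It belongs to the Kundt metrics with constant invariants studied in \cite{chp1}, and Kundt solutions of NMG were considered in \cite{cha}.

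\section{Conclusion}

We determined all three dimensional metrics whose symmetric second rank curvature tensors span fewer than six dimensions. The metrics with a Killing vector of constant scalars lie in two of the five families for which this span is at most two dimensional. For these five families the form of the field equations in cubic gravity decides their form in every higher derivative theory of the same parity. We also showed that, outside the degenerate Kundt class, any reduction of the span requires a Killing vector.

The classification is local and holds on a dense open set. It counts the equations that remain, and whether they have real solutions depends on the couplings of the theory. For $N=3$ and $N=4$ we used all concomitants, and we have not determined whether finitely many Lagrangians suffice in those cases.

\end{document}
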